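\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\LL}{\mathbf L}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathbf T}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\jj}{\mathbf j}
\newcommand{\m}{\mathsf m}
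\newcommand{\face}{\mathsf M}
\newcommand{\OO}{\mathcal O}
\newcommand{\AAA}{\mathscr A}
\newcommand{\DDD}{\mathscr D}
\newcommand{\EEE}{\mathscr E}
\newcommand{\HHH}{\mathscr H}
\newcommand{\LLL}{\mathscr L}
\newcommand{\MMM}{\mathscr M}
\newcommand{\UUU}{\mathscr U}
\newcommand{\VVV}{\mathscr V}
\newcommand{\XXX}{\mathscr X}
\newcommand{\YYY}{\mathscr Y}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Curves on compactifications of additive groups]
{Curves on compactifications of additive groups\\ via Mittag-Leffler's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Faisant's motivic Batyrev--Manin--Peyre theorem for
equivariant compactifications of vector groups over a curve, including the case
of integral sections. By Mittag-Leffler's theorem, sections are described by
configurations of jets subject to a fixed number of residue conditions. The
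unconstrained configurations give the expected motivic Euler product.
Elementary dimension counts show that each condition asymptotically divides
their class by that of the affine line.
\end{abstract}

\maketitle

\section*{Introduction}

The conjectures of Batyrev, Manin and Peyre \cite{BM,P95} predict the number of
rational points of large height on varieties that are close to being Fano. Over
the function field of a curve, points become sections of a family, heights
become degrees, and counting can be replaced by taking the class of a moduli
space in the Grothendieck ring of varieties. Peyre asked whether this class,
once normalised, has a limit as the degree moves deep into the dual of the
effective cone \cite[Question 5.4]{P21}. The generating series of these classes
was analysed by Bourqui \cite{Bo} for toric varieties, and by Chambert-Loir and
Loeser \cite{CLL} and Bilu \cite{Bi} for compactifications of vector groups. For
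the latter varieties Faisant \cite{F} answered Peyre's question, and treated
integral sections as well. The purpose of this note is to prove his theorem by
shorter and more elementary means.

Let $k$ be an algebraically closed field of characteristic zero. As in
\cite[\S3.1]{F}, weights are defined through an embedding of $k$ in $\mathbf C$.
Let $C$ be a smooth connected projective curve of genus $g$ over $k$, with
function field $F$. Let $\pi:\XXX\to C$ be a morphism from an irreducible
projective variety, whose generic fibre $X$ is a smooth equivariant
compactification of $G=\mathbf G_{a,F}^n$. The components
$(D_\alpha)_{\alpha\in\AAA}$ of $X\setminus G$ form a basis of $\Pic(X)$
\cite{HT}. We write $\rho_\alpha$ for the order of the pole of
$\omega=dx_1\wedge\dots\wedge dx_n$ along $D_\alpha$, and choose a line bundle
$\LLL_\alpha$ on $\XXX$ extending $\OO_X(D_\alpha)$. For
$\nn\in\mathbf Z^\AAA$, let $M_\nn$ be the space of sections $\sigma$ of $\pi$
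that lie generically in $G$ and satisfy $\deg\sigma^*\LLL_\alpha=n_\alpha$ for
all $\alpha$. Denote by $\LL$ the class of the affine line.

\begin{thmintro}[Faisant]
As $\min_\alpha n_\alpha\to\infty$, the class
$[M_\nn]\LL^{-\langle\rho,\nn\rangle}$ tends, in the weight topology, to a
non-zero effective element
\[
\LL^{(1-g)n}\left(\frac{[\Pic^0(C)]\LL^{1-g}}{\LL-1}\right)^{|\AAA|}
\prod_{v\in C}\mathfrak c_v .
\]
The last factor is a motivic Euler product, with
$\mathfrak c_v=(1-\LL^{-1})^{|\AAA|}[\XXX_v]\LL^{-n}$ for almost all $v$.
\end{thmintro}

This is a special case of Theorem~\ref{thm:final}, which is the main result of
\cite[\S4.3]{F}. There the sections are required to stay in a partial
compactification of $G$ outside a finite set $S\subset C$, and their orders of
contact with the boundary above $S$ also tend to infinity.

The proof in \cite{F} rests on a motivic Poisson formula in families, on
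Grothendieck rings with exponentials, and on a weight function on these rings
that is built from mixed Hodge modules. It also needs the local Fourier
transforms computed in \cite{CLL,Bi}, and an equivariant resolution of the
indeterminacies of the characters. We use none of these. Our main outside inputs
are Mittag-Leffler's theorem on $C$, Deligne's weights on cohomology, and the
definition and multiplicativity of Bilu's Euler products. The argument has three
steps.
\begin{enumerate}
\item A section is recorded by its jets at the points where it meets the
boundary and at the bad places. Up to translations, a configuration of jets
comes from a section exactly when finitely many sums of residues vanish.
\item The generating series of all configurations is an Euler product. Up to a
factor that converges for dimension reasons, it is a product of Kapranov zeta
functions of irreducible varieties. This gives the limit.
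\item A non-trivial sum of residues takes the values $0$ and $1$ almost equally
often. Indeed a typical configuration has either many transversal intersections
with a polar divisor, each of which saves one dimension, or one contact of high
order, where the residue is an affine function of the last coefficients of the
jet.
\end{enumerate}
The last step takes place in the dimensional filtration, and we never need the
exact value of an oscillating term. No normal crossings hypothesis is needed
when $S$ is empty.

Several of the ideas have earlier sources. The description of curves by labelled
configurations of principal parts comes from topology; see Gravesen \cite{Gr}
and Boyer, Hurtubise and Milgram \cite{BHM}. Invariance under a lattice, and the
role of the poles of linear forms, go back to Chambert-Loir and Tschinkel
\cite{CT02,CT12} and are central to \cite{CLL,Bi,F}. The motivic Poisson formula
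is itself a form of Serre duality, and Proposition~\ref{prop:exact} is our
elementary substitute for it. The difference of level sets used in
\S\ref{ss:level} is taken from \cite[\S1.1]{CLL}, where it serves to prove a
lemma of Cluckers and Loeser. Lemma~\ref{lem:small}(b) is a geometric van der
Corput lemma, in the spirit of \cite{Cl}, and Lemma~\ref{lem:hensel} is the
Hensel argument behind the change of variables formula of \cite{DL}. The
stabilisation of symmetric powers in the Hodge realisation is discussed by Vakil
and Wood \cite{VW}. Over number fields, the recent preprint \cite{TTT} also draws
both the main term and the cancellation from transversal contacts.

The first section fixes notation and proves two elementary estimates. The second
gives a convergence criterion for Euler products. In the third we describe the
general setting and obtain an exact formula for the class of the moduli space.
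The fourth evaluates the main term, bounds the error and concludes.

\section{Preliminaries}

\subsection{Rings of varieties}
For a variety $B$, let $\MMM_B$ be the Grothendieck ring of $B$-varieties with
$\LL$ inverted. We work with constructible sets, and with maps whose graph is
constructible. In characteristic zero such a map is a morphism on each piece of
a finite partition, so a constructible bijection preserves classes. By a
\emph{family of affine spaces} over $B$ we mean, piecewise, a torsor under a
vector bundle. If its rank is $e$, its class is $[B]\LL^e$.

The elements $[Y]\LL^{-i}$ are called \emph{effective}. We write
$\dim_B\mathfrak a\le e$ if $\mathfrak a$ is a difference of two such elements
in which the fibres of $Y\to B$ have dimension at most $e+i$. The index is
dropped when $B$ is a point.

The Hodge realisation is the ring morphism on $\MMM_k$ given by
$[Y]\mapsto\sum_i(-1)^i[H^i_c(Y)]$. The \emph{weight} $w(\mathfrak a)$ is the
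largest weight occurring in the realisation of $\mathfrak a$. It satisfies
\[
w(\mathfrak a+\mathfrak b)\le\max(w(\mathfrak a),w(\mathfrak b)),\qquad
w(\mathfrak{ab})\le w(\mathfrak a)+w(\mathfrak b),\qquad
w(\mathfrak a)\le2\dim\mathfrak a ,
\]
and $w([Y])=2\dim Y$ if $Y$ is non-empty. We write $\widehat\MMM_k$ for the
completion with respect to $w$. Its effective elements are the limits of
effective elements of $\MMM_k$.

\subsection{Level sets}\label{ss:level}
For a constructible function $\phi:Q\to k$, put
\[
\varepsilon(Q,\phi)=[\phi^{-1}(0)]-[\phi^{-1}(1)] .
\]
This class is additive in $Q$ and has dimension at most $\dim Q$. It
\emph{vanishes if $Q$ is a family of affine spaces on each of which $\phi$ is
affine and non-constant}, since both level sets are then families of hyperplanes.

\begin{lem}\label{lem:torus}
Let $I\to B$ be a constructible map with finite fibres $I_b$, and let
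$\phi_0:B\to k$ be constructible. On
$Q=\{(b,\lambda): b\in B,\ \lambda\in(k^*)^{I_b}\}$ put
$\phi=\phi_0(b)+\sum_i\lambda_i$. Then $\dim\varepsilon(Q,\phi)\le\dim B$.
\end{lem}

\begin{proof}
We use induction on the largest cardinality of a fibre. Where $I_b$ is empty we
have $Q=B$, so assume that no $I_b$ is empty. If $\lambda$ ranges over the whole
of $k^{I_b}$, the class $\varepsilon$ vanishes. Hence
$\varepsilon(Q,\phi)=-\varepsilon(Q',\phi)$, where $Q'$ is the set on which some
$\lambda_i$ is zero. Recording the support of $\lambda$ shows that $Q'$ has the
same shape as $Q$, with smaller index sets, over the base
$\{(b,I'):I'\subsetneq I_b\}$. This base has the same dimension as $B$.
\end{proof}

\subsection{Arcs and jets}
Let $\OO=k[[t]]$. An \emph{arc} on a smooth $\OO$-scheme of relative dimension
$n$ is an $\OO$-point. Its \emph{$N$-jet} is its reduction modulo $t^N$, and its
\emph{origin} is its $1$-jet. \'Etale coordinates identify the arcs having a
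given origin with $(t\OO)^n$. A set of arcs defined by a constructible set $J$
of $N$-jets has \emph{volume} $[J]\LL^{-nN}$. Codimensions are also computed on
jets.

\begin{lem}\label{lem:small}
Let $c>0$, and let $\psi\in\OO[[y_1,\dots,y_n]]$ be a series whose reduction
modulo $t$ has order at most $1/c$ at the origin.
\begin{enumerate}
\item[(a)] The set of $y\in(t\OO)^n$ with $\ord\psi(y)\ge e$ has codimension at
least $ce-1$.
\item[(b)] Assume that $\psi(0)=0$. Let $\nu\ge1$ and $q=\lceil\nu/2\rceil$. The
function $\res(t^{-\nu}\psi(y)\,dt)$ is affine on each coset of $(t^q\OO)^n$ in
$(t\OO)^n$. The union of the cosets on which it is constant has codimension at
least $c\lfloor\nu/2\rfloor-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $e\ge1$. After a $k$-linear change of variables, Weierstrass
preparation writes $\psi$ as a unit times a monic polynomial in $y_1$ of degree
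at most $1/c$. Fix $y_2,\dots,y_n$. If $\ord\psi(y)\ge e$, then
$\ord(y_1-\zeta)\ge ce$ for one of the roots $\zeta$ of this polynomial. This
leaves finitely many values for $y_1$ modulo $t^{\lceil ce\rceil}$.

(b) For $y'\in(t^q\OO)^n$ we have
$\psi(y+y')\equiv\psi(y)+\nabla\psi(y)\cdot y'$ modulo $t^\nu$. So the residue
is affine in $y'$, and it is constant exactly when
$\ord\nabla\psi(y)\ge\nu-q$. Apply (a) to a partial derivative of $\psi$ whose
reduction has the least order.
\end{proof}

\subsection{Motivic Euler products}
Let $B$ be an irreducible curve and $\TT=(T_1,\dots,T_r)$. For $\mm\in\NN^r$ put
$|\mm|=\sum m_\alpha$, and let $(\ee_\alpha)$ be the standard basis. Consider a
series with effective coefficients in $\MMM_B$,
\[
A=1+\sum_{\mm\neq0}[Y_\mm]\LL^{-i_\mm}\TT^\mm .
\]
Given a finitely supported family $\tau=(\tau_\mm)$ of natural numbers, let
$\Conf_\tau$ be the space of finite subsets of $\bigsqcup Y_\mm$ that have
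$\tau_\mm$ points in $Y_\mm$ and map injectively to $B$. The Euler product of
$A$ is
\begin{equation}\label{eq:euler}
\prod_{v\in B}A_v=\sum_\tau[\Conf_\tau]\,\LL^{-\sum\tau_\mm i_\mm}\,
\TT^{\sum\tau_\mm\mm}\ \in\MMM_k[[\TT]] .
\end{equation}
Bilu extends this definition to all series over $\MMM_B$ with constant term $1$.
She shows that the factors at finitely many points split off as an ordinary
product \cite[\S3.8]{Bi}, and that
\begin{equation}\label{eq:mult}
\prod_{v\in B}A_vA'_v=\prod_{v\in B}A_v\cdot\prod_{v\in B}A'_v
\end{equation}
whenever $A$ has effective coefficients \cite[Proposition 3.9.2.4]{Bi}.

For example, let $Y\to B$ be quasi-projective, with $\dim Y=e$. An effective
zero-cycle on $Y$ is a collection of effective zero-cycles on distinct fibres.
Thus the normalised Kapranov zeta function of $Y$ is an Euler product:
\begin{equation}\label{eq:kap}
\zeta_Y(T):=\sum_{j\ge0}[\Sym^jY]\LL^{-je}T^j
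=\prod_{v\in B}\ \sum_{j\ge0}[\Sym^jY_v]\LL^{-je}T^j .
\end{equation}

\section{Convergence of Euler products}

Fix $0<c\le1$. We call a series $\sum\mathfrak a_\mm\TT^\mm$ over $\MMM_k$
\emph{$c$-convergent} if $w(\mathfrak a_\mm)\le-c|\mm|$ for every $\mm$. These
series form a ring, in which those with constant term $1$ are units. Evaluation
at $\TT=\mathbf 1$ is a morphism from this ring to $\widehat\MMM_k$.

\begin{prop}\label{prop:conv}
Let $A=1+\sum_{\mm\ne0}\mathfrak a_\mm\TT^\mm\in\MMM_B[[\TT]]$ satisfy
\begin{equation}\label{eq:bound}
\dim_B\mathfrak a_\mm\le-1-c(|\mm|-1)\qquad(\mm\ne0).
\end{equation}
Assume that $\mathfrak a_{\ee_\alpha}=[Y_\alpha]\LL^{-\dim Y_\alpha}$ for each
$\alpha$, where $Y_\alpha$ is irreducible, quasi-projective and dominates $B$.
Then $\prod_\alpha(1-T_\alpha)\cdot\prod_{v\in B}A_v$ is $c$-convergent.
\end{prop}

\begin{proof}
The series with constant term $1$ satisfying \eqref{eq:bound} form a
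multiplicative group. It contains the local factor in \eqref{eq:kap} of each
$\zeta_{Y_\alpha}(T_\alpha)$. Let $R$ be the quotient of $A$ by these $r$
factors. By \eqref{eq:mult},
\[
\prod_\alpha(1-T_\alpha)\cdot\prod_vA_v
=\prod_\alpha(1-T_\alpha)\zeta_{Y_\alpha}(T_\alpha)\cdot\prod_vR_v .
\]
We treat the factors on the right in turn.

The series $R$ has no linear term, so $\dim_BR_\mm\le-1-c|\mm|/2$ for all
$\mm\neq0$. We can write $RQ=P$, where $P$ and $Q$ have constant term $1$ and
effective coefficients obeying this same bound. Indeed, by induction on $|\mm|$,
it suffices to write $\sum_{0\ne\mm'\le\mm}R_{\mm'}Q_{\mm-\mm'}$ as a difference
$P_\mm-Q_\mm$. Since $B$ is a curve, \eqref{eq:euler} shows that the
coefficients of $\TT^\mm$ in $\prod P_v$ and $\prod Q_v$ have dimension at most
$-c|\mm|/2$. Their quotient $\prod R_v$ is therefore $c$-convergent.

Now let $Y$ be irreducible of dimension $e$. Then $H^{2e}_c(Y)=\mathbf Q(-e)$,
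and $H^i_c(Y)$ has weights at most $i$ \cite{De}. Hence
$H^*_c(Y)(e)=\mathbf Q\oplus H'$, where $H'$ has negative weights. By the
K\"unneth formula, $H^*_c(\Sym^jY)$ is the graded symmetric power
$\Sym^jH^*_c(Y)$. So the coefficient of $T^j$ in $(1-T)\zeta_Y(T)$ is realised
by $\Sym^jH'$, and has weight at most $-j$.
\end{proof}

\section{Compactifications of additive groups}

\subsection{The general setting}\label{ss:setting}
We keep the notation of the introduction, and now take $\XXX$ smooth over $k$.
Let $\DDD_\alpha$ be the closure of $D_\alpha$. For $v\in C$, let
$\OO_v\subset F_v$ be the completed local ring and its fraction field. Every
$x\in G(F_v)$ extends to an arc in the smooth locus of $\pi$. We write
$\ord_x\DDD_\alpha$ for its order of contact with $\DDD_\alpha$.

Fix a partition $\AAA=\AAA_U\sqcup\AAA_D$, and an open set $\UUU\subset\XXX$
with generic fibre $U=X\setminus\bigcup_{\alpha\in\AAA_D}D_\alpha$. The rank of
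$\Pic(U)$ is $r=|\AAA_U|$. Fix also a finite set $S\subset C$. We make two
assumptions.
\begin{itemize}
\item[(H1)] For $s\in S$, the divisor $\XXX_s+\sum_\alpha\DDD_\alpha$ has strict
normal crossings in a neighbourhood of $\XXX_s$. (Such a neighbourhood contains
$X$.)
\item[(H2)] If $S$ is empty, no non-zero linear form on $G$ is regular on $U$.
\end{itemize}
The good models used in \cite{F} satisfy (H1). Condition (H2) is automatic if
$S\neq\varnothing$ or $U=X$. It is not stated in \cite{F}, but the formula for
the limit can fail without it; Remark~\ref{rem:H2} gives an example and the
correct limit.

For each $v\in C$ choose a component $E_{\beta_v}$ of $\XXX_v$ of multiplicity
one, and let $E_{\beta_v}^\circ$ be its open subset where $\pi$ is smooth. For
each $s\in S$ choose a maximal face $\face_s$ of the analytic Clemens complex.
This means a subset of $\AAA_D$ which is maximal among those for which
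$\bigcap_{\alpha\in\face_s}D_\alpha$ has an $F_s$-point. Put
$\face_v=\varnothing$ for $v\notin S$, and
\[
\Delta_v=E_{\beta_v}^\circ\cap\UUU\quad(v\notin S),\qquad
\Delta_s=E_{\beta_s}^\circ\cap\bigcap_{\alpha\in\face_s}\DDD_\alpha\quad(s\in S).
\]
The set $\Delta_v$ meets no $\DDD_\alpha$ with
$\alpha\in\AAA_D\setminus\face_v$. For $v\in S$ this follows from maximality,
by (H1) and Hensel's lemma.

Our parameters are two tuples of positive integers,
$\dd=(d_\alpha)_{\alpha\in\AAA_U}$ and
$\m=(\m_{s,\alpha})_{s\in S,\,\alpha\in\face_s}$. \emph{We denote by $h$ the
smallest of all their entries.} Call $x\in G(F_v)$ \emph{admissible} if its
origin lies in $\Delta_v$ and $\ord_x\DDD_\alpha=\m_{v,\alpha}$ for
$\alpha\in\face_v$. Its \emph{contact} is
$\mm(x)=(\ord_x\DDD_\alpha)_{\alpha\in\AAA_U}\in\NN^r$. Let $M_{\dd,\m}$ be the
space of those $\sigma\in G(F)$ that are admissible at every place and whose
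contacts add up to $\dd$. It is a constructible set
\cite[Proposition 2.2.2]{CLL}, written $M^{\beta,\face}_{\nn,\m_S}$ in \cite{F}.

Write each $\LLL_\alpha$ as $\DDD_\alpha$ plus a vertical divisor, and let
$e_\alpha^{\beta_v}$ be the coefficient of $E_{\beta_v}$ in the latter. The
degrees $n_\alpha=\deg\sigma^*\DDD_\alpha+\sum_ve_\alpha^{\beta_v}$ of a section
in $M_{\dd,\m}$ depend only on $(\dd,\m)$. View $\omega$ as a rational section
of the relative canonical bundle, and let $\rho^{\beta_v}$ be the coefficient of
$E_{\beta_v}$ in $-\ddiv\omega$. Put $\rho'_\alpha=\rho_\alpha$ on $\AAA_U$ and
$\rho'_\alpha=\rho_\alpha-1$ on $\AAA_D$, and set
\[
\kappa_v=\rho^{\beta_v}-\sum_{\alpha\in\AAA}\rho'_\alpha e_\alpha^{\beta_v},
\qquad\kappa=\sum_v\kappa_v .
\]
With this notation, every $\sigma\in M_{\dd,\m}$ satisfies
\begin{equation}\label{eq:deg}
\deg\sigma^*T_{\XXX/C}=\langle\rho',\nn\rangle+|\m|+\kappa .
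\end{equation}

Finally, put $\HHH=\bigcup_{\alpha\in\AAA_U}\DDD_\alpha$. By spreading out and
generic smoothness, there is a non-empty finite set $\Sigma\supset S$ such that
the following hold over $C_1=C\setminus\Sigma$:
\begin{itemize}
\item $\pi$ is smooth with irreducible fibres, and
$\rho^{\beta_v}=e_\alpha^{\beta_v}=0$;
\item the complement of all the $\DDD_\alpha$ is $\mathbf G_a^n\times C_1$, and
the complement of those with $\alpha\in\AAA_D$ is $\UUU$;
\item the smooth locus of $\HHH$ is smooth over $C_1$, and its singular locus
has fibres of dimension at most $n-2$;
\item there is an \'etale map $t:C_1\to\mathbf A^1$, which provides a
uniformiser $t-t(v)$ at each $v$.
\end{itemize}
In local computations the uniformiser is always written $t$.

\subsection{Translations}

\begin{lem}\label{lem:action}
After enlarging $\Sigma$, there is an integer $b\ge1$ such that the action of
$G$ on $X$ extends to an action on $\XXX$ of the vector bundle
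$\EEE=\OO_C(-b\Sigma)^n$, which is trivial on the fibres above $\Sigma$.
\end{lem}

\begin{proof}
Let $\LLL$ be very ample on $\XXX$, so that $\XXX$ is the closure of $X$ in
$\PP(\pi_*\LLL)$. The bundle $\LLL|_X$ is a combination of the $G$-stable
divisors $D_\alpha$. Hence $G$ acts linearly on its sections, compatibly with
the embedding. Cover $C$ by finitely many open sets trivialising $\pi_*\LLL$. On
each of them, $a\in G$ acts by a matrix $1+\Theta(a)$, where the entries of
$\Theta$ are polynomials over $F$ without constant term. Add the poles of their
coefficients to $\Sigma$. For $b$ large, the coefficients of $\Theta(t^ba)$
vanish at each point of $\Sigma$. Then $\EEE$ acts on $\PP(\pi_*\LLL)$,
trivially above $\Sigma$, and it preserves the closure of $X$.
\end{proof}

Let $\EEE_v\subset F_v^n$ be the completed stalk of $\EEE$. The action preserves
each $\DDD_\alpha$ and each $\Delta_v$. Therefore \emph{translation by $\EEE_v$
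preserves admissibility and contact}. For $v\in C_1$, the admissible points of
contact zero are exactly the elements of $\EEE_v=\OO_v^n$.

For $x\in G(F_v)$, the module $\Lambda_x=x^*T_{\XXX/C}$ is a lattice in
$T_xG=F_v^n$. Differentiating the action shows that it contains $\EEE_v$. Put
$\ell_v(x)=\dim_k\Lambda_x/\EEE_v$. For admissible $x$ this number is read off
from $\ddiv\omega$, so it is bounded in terms of $\mm(x)$ and $\m$.

\begin{lem}\label{lem:hensel}
If $N>2\ell_v(x)$, the arcs with the same $N$-jet as $x$ form the coset
$x+t^N\Lambda_x$, which is contained in $x+\EEE_v$.
\end{lem}

\begin{proof}
Put $\ell=\ell_v(x)$, so that $t^N\Lambda_x\subset t^{N-\ell}\EEE_v$. Let
$u=(u_1,\dots,u_n)$ be relative \'etale coordinates at the origin of $x$. Their
differentials identify $\Lambda_x$ with $\OO_v^n$. By Lemma~\ref{lem:action},
$u(x+a)$ is a power series with integral coefficients in the coordinates of $a$
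in a basis of $\EEE_v$. Since $2(N-\ell)>N$, for $y\in\Lambda_x$ we obtain
\[
u(x+t^Ny)=u(x)+t^N\bigl(y+t\,\eta(y)\bigr),
\]
where $\eta$ is a power series whose coefficients are integral and tend to zero.
By successive approximation, $y\mapsto y+t\eta(y)$ is a bijection of $\OO_v^n$.
\end{proof}

\subsection{The local series}
Let $\Omega_{v,\mm}\subset G(F_v)$ be the set of admissible points of contact
$\mm$. Writing $|\m_v|=\sum_{\alpha\in\face_v}\m_{v,\alpha}$, put
\[
Z_v(\TT)=\LL^{|\m_v|}\sum_{\mm\in\NN^r}\vol(\Omega_{v,\mm})\,\TT^\mm .
\]
As $v$ varies in $C_1$, the jets of $\Omega_{v,\mm}$ form a locally closed
subset of a relative jet scheme. So the $Z_v$ come from a series over
$\MMM_{C_1}$ with constant term $1$. We define $Z(\TT)=\prod_{v\in C}Z_v(\TT)$
as its Euler product, multiplied by the finitely many factors at $\Sigma$.

\begin{lem}\label{lem:local}
The series $Z_v$ do not depend on $\m$, and there is $c\in(0,1]$ with the
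following properties. Over $C_1$, the hypotheses of
Proposition~\ref{prop:conv} hold. For every $v\in C$, the coefficient of
$\TT^\mm$ in $Z_v$ has dimension at most $-c|\mm|$, and
\[
Z_v(\mathbf 1)=(\LL-1)^{|\face_v|}[\Delta_v]\LL^{-n}.
\]
\end{lem}

\begin{proof}
Suppose first that $v\in S$, and let $A$ be the support of $\mm$. Let
$\Delta_{v,A}$ be the set of points of $\Delta_v$ that lie on exactly those
components of $\HHH$ indexed by $A$. By (H1) it has dimension at most
$n-|A|-|\face_v|$, and the equations of the boundary components through one of
its points are part of a system of relative coordinates. So the coefficient of
$\TT^\mm$ is
\begin{equation}\label{eq:snc}
[\Delta_{v,A}](\LL-1)^{|A|+|\face_v|}\LL^{-n-|\mm|},
\end{equation}
and the assertions at $v$ follow.

Now let $v\notin S$ and $\mm\neq0$. The divisor $\HHH$ contains no component of
a fibre. By noetherianity, the multiplicity of $\HHH_v$ at a smooth point of
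$\pi$ is at most some integer $1/c$, independent of $v$. By
Lemma~\ref{lem:small}(a), the set $\Omega_{v,\mm}$ has codimension at least
$c|\mm|-1$ among the arcs with a given origin. This origin lies on $\HHH_v$,
which gives the bound $-c|\mm|$. Likewise, the arcs of order at least $e$ along
$\HHH$ have a volume of dimension at most $-ce$. Hence $Z_v(\mathbf 1)$ is the
volume $[\Delta_v]\LL^{-n}$ of all the arcs with origin in $\Delta_v$.

For $v\in C_1$ we can be more precise. The origins in the singular locus of
$\HHH$ contribute dimension at most $-1-c|\mm|$. At the other origins an
equation of $\HHH$ is a coordinate, and they contribute at most $-|\mm|$. This
proves \eqref{eq:bound}. Finally, an arc of contact $\ee_\alpha$ has its origin
in the dense open subset $\DDD_\alpha^\circ\subset\DDD_\alpha$ formed by the
points of $\UUU|_{C_1}$ at which $\HHH$ is smooth. The $2$-jets of these arcs
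form a bundle $Y_\alpha$ over $\DDD_\alpha^\circ$ with fibre
$\mathbf G_m\times\mathbf A^{n-1}$. It is irreducible of dimension $2n$, and the
coefficient of $T_\alpha$ is $[Y_\alpha]\LL^{-2n}$.
\end{proof}

\subsection{Expression of the class of the moduli space}
Fix $(\dd,\m)$, and let $N$ be any sufficiently large integer. A
\emph{configuration} consists of a finite set $P$ with
$\Sigma\subset P\subset C$ and, for each $v\in P$, of the $N$-jet of an
admissible point $x_v$. We require that $\mm(x_v)\neq0$ for $v\notin\Sigma$, and
that $\sum_v\mm(x_v)=\dd$.

The \emph{type} $\tau$ of a configuration records the contact $\mm_v$ at each
$v\in\Sigma$, and the number $\tau_\mm$ of points of $P\setminus\Sigma$ with
contact $\mm$. There are finitely many types. Let $J_\tau$ be the space of
configurations of type $\tau$, and put $i_\tau=nN|P|-|\m|$. By \eqref{eq:euler},
the coefficient of $\TT^\dd$ in $Z(\TT)$ is
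\begin{equation}\label{eq:zd}
z_\dd=\sum_\tau[J_\tau]\LL^{-i_\tau}.
\end{equation}

Let $V=H^0(C,\Omega^1_C(b\Sigma))^n$, a vector space of dimension
$n(b|\Sigma|+g-1)$. Mittag-Leffler's theorem, which is Serre duality for
$H^1(C,\EEE)$, reads as follows \cite[Chapter II]{Se}. \emph{Given an ad\`ele
$(x_v)$ of $G$, there is $\sigma\in G(F)$ with $x_v-\sigma\in\EEE_v$ for all $v$
if and only if $\sum_v\res_v\langle\xi,x_v\rangle=0$ for all $\xi\in V$.} Such a
$\sigma$ is unique, because $H^0(C,\EEE)=0$. We therefore consider the
constructible function
\[
\Phi:V\times J_\tau\to k,\qquad
\Phi(\xi,(x_v))=\sum_{v\in P}\res_v\langle\xi,x_v\rangle .
\]
It is well defined, since by Lemma~\ref{lem:hensel} the jet of $x_v$ determines
$x_v$ modulo $\EEE_v$.

\begin{prop}\label{prop:exact}
In $\MMM_k$ we have
\[
[M_{\dd,\m}]\LL^{-\langle\rho',\nn\rangle}
=\LL^{(1-g)n+\kappa}\sum_\tau\varepsilon(V\times J_\tau,\Phi)\,\LL^{-i_\tau}.
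\]
\end{prop}

\begin{proof}
Let $J_\tau^0$ be the set of configurations at which $\Phi$ vanishes for all
$\xi$. As $\Phi$ is linear in $\xi$, the other configurations contribute
nothing, and $\varepsilon(V\times J_\tau,\Phi)=\LL^{\dim V}[J_\tau^0]$.

A section $\sigma\in M_{\dd,\m}$ defines a configuration, in which $P$ consists
of $\Sigma$ and the places of non-zero contact. Let $M_\tau$ be the set of
sections of type $\tau$. Given a point of $J^0_\tau$, lift its jets to arcs and
put $x_v=0$ for $v\notin P$. Mittag-Leffler's theorem produces a unique
$\sigma$, and $\sigma\in M_\tau$ because translations preserve admissibility and
contact. Thus $J_\tau^0$ is the disjoint union, over $\sigma\in M_\tau$, of the
orbits of the configuration of $\sigma$ under $\prod_{v\in P}\EEE_v$.

By Lemma~\ref{lem:hensel}, such an orbit is the vector space
$\bigoplus_{v\in P}\EEE_v/t^N\Lambda_\sigma$. So $J^0_\tau$ is a family of
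affine spaces over $M_\tau$. By \eqref{eq:deg}, its rank is
\[
nN|P|-\sum_v\ell_v(\sigma)=nN|P|-\deg\sigma^*T_{\XXX/C}+\deg\EEE
=i_\tau-\langle\rho',\nn\rangle-\kappa-nb|\Sigma| .
\]
Insert the value of $\dim V$ and sum over $\tau$.
\end{proof}

\section{Asymptotic behaviour of the moduli spaces}

\subsection{Main term}
The contribution of $\xi=0$ to the sum in Proposition~\ref{prop:exact} is
$z_\dd$. To express its limit, put
\begin{gather*}
\mathfrak C(\TT)=\prod_{v\in C}\Bigl(Z_v(\TT)
\prod_{\alpha\in\AAA_U}(1-\LL^{-1}T_\alpha)\Bigr),\\
\mathfrak c_v=(1-\LL^{-1})^r(\LL-1)^{|\face_v|}\,[\Delta_v]\,\LL^{\kappa_v-n}.
\end{gather*}
The factor of $\mathfrak C$ at $v$ takes the value
$\LL^{-\kappa_v}\mathfrak c_v$ at $\TT=\mathbf 1$, and the symbol
$\prod_v\mathfrak c_v$ stands for $\LL^\kappa\mathfrak C(\mathbf 1)$. This is
also its meaning in \cite{F}. Indeed, for a good model \eqref{eq:snc} holds at
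every place, and the factors of $\mathfrak C$ over $C_1$ are the polynomials
$F_v(\TT,0)$ of \cite[\S3.3]{F} evaluated at $(\LL^{-\rho_\alpha}T_\alpha)$.

\begin{prop}\label{prop:main}
The series $\mathfrak C$ is $c$-convergent, and $w(z_\dd-z_\infty)\le-ch$, where
\[
z_\infty=\left(\frac{[\Pic^0(C)]\LL^{1-g}}{\LL-1}\right)^{r}
\mathfrak C(\mathbf 1).
\]
If no $\Delta_v$ is empty, then $z_\infty\neq0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:conv} and Lemma~\ref{lem:local}, the series
$\Psi=Z\cdot\prod_\alpha(1-T_\alpha)$ is $c$-convergent. Since
$z_\dd=\sum_{\mm\le\dd}\Psi_\mm$, we have $w(z_\dd-\Psi(\mathbf 1))\le-ch$.

By \eqref{eq:mult} and \eqref{eq:kap},
$\Psi=\mathfrak C\cdot\prod_\alpha(1-T_\alpha)\zeta_C(T_\alpha)$. The series
$(1-T)\zeta_C(T)$ is $c$-convergent with constant term $1$, by
Proposition~\ref{prop:conv} again. Its value at $1$ is the limit of
$[\Sym^jC]\LL^{-j}$. For $j$ large, Riemann--Roch gives
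$[\Sym^jC]=[\Pic^0(C)][\PP^{j-g}]$. It follows that $\mathfrak C$ is
$c$-convergent and that $\Psi(\mathbf 1)=z_\infty$.

Finally, $\Psi(\mathbf 1)$ is a unit times
$\prod_{v\in\Sigma}Z_v(\mathbf 1)$. If no $\Delta_v$ is empty, this product is a
power of $\LL$ times the class of a non-empty variety, so it is non-zero.
\end{proof}

\subsection{Error term: reduction to typical configurations}
For a constructible subset $W\subset V$, put
\[
\mathfrak e_\tau(W)=\varepsilon(W\times J_\tau,\Phi)\,\LL^{-i_\tau}.
\]
We call such a class \emph{negligible} if its dimension is at most $K-\delta h$,
where the constants $K$ and $\delta>0$ do not depend on $\dd$, $\m$, $\tau$ or
$N$. We shall show that $\mathfrak e_\tau(V\setminus\{0\})$ is negligible.

The \emph{defect} of a type counts the intersections that are not transversal
intersections above $C_1$:
\[
\operatorname{def}(\tau)=\sum_\alpha(d_\alpha-\tau_{\ee_\alpha})
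=\sum_{v\in\Sigma}|\mm_v|+\sum_{|\mm|\ge2}\tau_\mm|\mm| .
\]
By Lemma~\ref{lem:local}, a point $v\in\Sigma$ contributes at most $-c|\mm_v|$
to $\dim J_\tau-i_\tau$. A point of contact $\mm$ moving in $C_1$ contributes at
most $-c(|\mm|-1)$. In particular \emph{no point makes a positive contribution},
and
\[
\dim\mathfrak e_\tau(W)\le\dim V-\tfrac c2\operatorname{def}(\tau).
\]
This disposes of the types of defect at least $h/3$, and of bounded values of
$h$. From now on we may assume that $h$ is large and that
\begin{equation}\label{eq:typical}
\tau_{\ee_\alpha}\ge2h/3\quad(\alpha\in\AAA_U),\qquad
|\mm_v|<h/3\quad(v\in\Sigma).
\end{equation}
Let $V'\subset V$ be the subspace of those $\xi$ for which
$x\mapsto\langle\xi,x\rangle$ is regular on $U$.

\subsection{Forms with a pole on \texorpdfstring{$U$}{U}}

\begin{lem}\label{lem:A}
The class $\mathfrak e_\tau(V\setminus V')$ is negligible.
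\end{lem}

\begin{proof}
Put $f=\langle\xi,x\rangle/dt$. Cut $V\setminus V'$ into finitely many
constructible sets $W$, on each of which $f$ has a pole of fixed order $p\ge1$
along a fixed $D_\alpha$ with $\alpha\in\AAA_U$. Let $Y$ be the variety of
$N$-jets of contact $\ee_\alpha$ over $C_1$. It is irreducible of dimension
$nN$.

Cut $\DDD^\circ_\alpha$ into pieces, each contained in a chart with relative
coordinates $u_1,\dots,u_n$ in which $u_1$ is an equation of the boundary. There
$f=f_1/u_1^p$, where $f_1$ is regular and does not vanish identically on
$\DDD_\alpha$. Along a jet $x$ with origin $z$, write
$u_1=\lambda_1t+\lambda_2t^2+\cdots$, with $\lambda_1\neq0$. Then
\[
\res f(x)\,dt=
\begin{cases}
f_1(z)/\lambda_1&\text{if }p=1,\\
-p\,f_1(z)\lambda_1^{-p-1}\lambda_p+(\text{terms free of }\lambda_p)
&\text{if }p\ge2.
\end{cases}
\]
On the locus where neither $f_1(z)$ nor the residue vanishes, we can therefore
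use the residue as a coordinate in place of $\lambda_p$. This gives a
decomposition over $C_1$, constructible in $\xi\in W$,
\[
Y\simeq(B_\xi\times k^*)\sqcup B'_\xi,\qquad
\dim B_\xi\le nN-1,\quad\dim B'_\xi\le nN-1,
\]
in which the residue on the first piece is the projection to $k^*$.

Apply this at the $\tau_{\ee_\alpha}$ points of contact $\ee_\alpha$ in
$P\setminus\Sigma$, and forget the coordinates in $k^*$. This puts
$(W\times J_\tau,\Phi)$ in the form of Lemma~\ref{lem:torus}. The base is the
space obtained by replacing $Y$ with $B_\xi\sqcup B'_\xi$, so each of these
points loses a dimension. Hence
$\dim\mathfrak e_\tau(W)\le\dim V-\tau_{\ee_\alpha}$, and we conclude by
\eqref{eq:typical}.
\end{proof}

If $S$ is empty, then $V'=0$ by (H2) and the estimate is complete. In particular
the next subsection is not needed for the theorem of the introduction.

\subsection{\texorpdfstring{$S$}{S}-integral points: forms regular on
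\texorpdfstring{$U$}{U}}
Fix $s\in S$ and a uniformiser $t\in F$ at $s$. Number the elements of $\face_s$
as $1,\dots,l$, and write $\m_i$ for $\m_{s,i}$. For $\xi\in V'$, consider the
linear form $f=\langle\xi,x\rangle/dt$. Near $\Delta_s$, its poles lie in
$\XXX_s$ and $\DDD_1,\dots,\DDD_l$. So we can cover $\Delta_s$ by finitely many
affine open sets $\VVV$, with \'etale coordinates $(t,u_1,\dots,u_n)$, such
that:
\begin{itemize}
\item $u_1,\dots,u_l$ are equations of $\DDD_1,\dots,\DDD_l$;
\item $\YYY=\{u_1=\dots=u_l=0\}$ is irreducible, and so is
$\YYY\cap\{t=0\}=\Delta_s\cap\VVV$;
\item $(tu_1\cdots u_l)^pf$ is regular on $\VVV$, for some $p$ and all
$\xi\in V'$.
\end{itemize}
The coordinates identify the completion of $\OO(\VVV)$ along $\YYY$ with
$\OO(\YYY)[[u_1,\dots,u_l]]$. We may thus expand
\[
f=\sum_{\jj\in\mathbf Z^l,\ j_i\ge-p}f_\jj\,u_1^{j_1}\cdots u_l^{j_l},\qquad
f_\jj\in t^{-p}\OO(\YYY).
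\]
Call $\jj$ \emph{polar} if it is non-zero and all its entries are $\le0$. The
next lemma plays the part that \cite[Lemma 3.5.4]{CT12} plays in \cite{F}.

\begin{lem}\label{lem:polar}
If $\xi\in V'$ is non-zero, then $f_\jj\ne0$ for some polar $\jj$.
\end{lem}

\begin{proof}
Let $Y$ be the component of $D_1\cap\dots\cap D_l$ that contains the generic
fibre of $\YYY$. Let $Y^\circ$ be the complement in $Y$ of the $D_\alpha$ with
$\alpha\in\AAA_D\setminus\face_s$. The variety $Y$ is projective and $G$-stable.
It has an $F_s$-point by Hensel's lemma, and $Y(F_s)=Y^\circ(F_s)$ because
$\face_s$ is maximal.

Let $R$ be the local ring of $X$ at the generic point of $Y$, and put
\[
I=\sum_{i\le l}u_i\,R\bigl[u_j^{-1}:j\le l,\ j\neq i\bigr].
\]
Both $R$ and $I$ are independent of the coordinates, and stable under $G(F)$. An
element of $R[(u_1\cdots u_l)^{-1}]$ lies in $I$ if and only if its expansion
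has no term with $\jj\le0$.

Suppose that all the polar coefficients of $f$ vanish. Then $f\in\tilde f+I$ for
some $\tilde f\in R$, and in every adapted system of coordinates the coefficient
$f_0$ equals $\tilde f|_Y$. So $f_0$ is a rational function on $Y$ attached
intrinsically to $f$. It is regular at each point of $Y^\circ$, as one sees by
computing it in a chart at that point, where $f$ has no poles other than
$D_1,\dots,D_l$. The identity $f(x+a)=f(x)+f(a)$ now gives
\[
f_0(y+a)=f_0(y)+f(a)\qquad(y\in Y^\circ(F_s),\ a\in G(F)).
\]
Choose $a$ with $f(a)\neq0$, and any $y\in Y(F_s)$. The orbit map
$\lambda\mapsto y+\lambda a$ extends to $\PP^1$, and the image of $\infty$ is a
point of $Y(F_s)$ fixed by $a$. At this point the identity reads $f(a)=0$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:B}
The class $\mathfrak e_\tau(V'\setminus\{0\})$ is negligible.
\end{lem}

\begin{proof}
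After partitioning $\Delta_s$, we may restrict the origin $z$ of $x_s$ to lie in
a single chart $\VVV$. The admissible arcs with origin $z$ are parametrised by
$\gamma\in(k^*)^l$ and $y\in(t\OO_s)^n$, through
\[
u_i=\gamma_it^{\m_i}\exp(y_i)\quad(i\le l),\qquad u_i=u_i(z)+y_i\quad(i>l).
\]
On jets this is an algebraic change of coordinates. Fix $(\xi,z,\gamma)$ with
$\xi\neq0$. Then $f$ becomes a non-constant power series in $y$, which we write
as
\[
f(y)=f(0)+t^{-\nu}\psi(y),\qquad\psi\in\OO_s[[y]],\quad
\psi\not\equiv0\bmod t .
\]
We have $\nu\le p(1+|\m|)$, so $N$ may be taken large compared with $\nu$. To
apply Lemma~\ref{lem:small}(b) we need two uniform bounds.

\emph{The integer $\nu$ is large.} For each integer $e$, consider the space of
those $\xi\in V'$ whose polar coefficients all have order greater than $e$ along
$\Delta_s\cap\VVV$. These spaces decrease with $e$, and their intersection is
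zero by Lemma~\ref{lem:polar}. So one of them is zero, say for $e=e_0$. Our
$\xi$ therefore has a polar coefficient $f_{\jj^0}$ of order at most $e_0$.
Choose $i$ with $j^0_i\neq0$, and consider
\[
\frac{\partial f}{\partial y_i}
=\sum_\jj j_i\,\gamma^\jj\,t^{\,j_1\m_1+\dots+j_l\m_l}\,
f_\jj(t,y_{l+1},\dots,y_n)\exp(j_1y_1+\dots+j_ly_l).
\]
Since $\Delta_s\cap\VVV$ is integral, the $t$-adic order of the Taylor series of
$f_\jj$ at $z$ is its order along $\Delta_s\cap\VVV$. The exponentials are
linearly independent over $k[[y_{l+1},\dots,y_n]]$, so the $t$-adic order of the
sum is the least order of a term. The term $\jj^0$ has order at most $e_0-h$.
Hence $\nu\ge h-e_0$.

\emph{The reduction of $\psi$ has bounded order.} Put
$\theta_i=u_i\,\partial/\partial u_i$ for $i\le l$ and
$\theta_i=\partial/\partial u_i$ for $i>l$. The coefficient of $y^\mu$ in $f(y)$
is the value of $\theta^\mu f/\mu!$ at the arc $y=0$. With $\xi$ regarded as a
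variable, all the $\theta^\mu f$ lie in the noetherian module
$(tu_1\cdots u_l)^{-p}\,\OO(V'\times\VVV)$. So there is $c'>0$, depending only
on the chart, such that each $\theta^\mu f$ with $\mu\ne0$ is an
$\OO(V'\times\VVV)$-linear combination of those with $1\le|\mu|\le1/c'$. Regular
functions take integral values on arcs. The least order $-\nu$ of a non-constant
coefficient of $f(y)$ is therefore attained with $|\mu|\le1/c'$. This says that
$\psi\bmod t$ has order at most $1/c'$. It also shows that $\nu$ is a
constructible function of $(\xi,z,\gamma)$.

Now let $q=\lceil\nu/2\rceil$. As $h$ is large, \eqref{eq:typical} gives
$q>h/3>|\mm_s|$. The condition $\mm(x_s)=\mm_s$ therefore defines a union of
cosets of $(t^q\OO_s)^n$. Fix the jets at the other points of $P$. By
Lemma~\ref{lem:small}(b), $\Phi$ is affine on each of these cosets. Those on
which it is non-constant contribute zero to $\varepsilon$. The others have
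codimension at least $c'\lfloor\nu/2\rfloor-1$ in the space of all admissible
$N$-jets at $s$, which has dimension $nN-|\m_s|$. The other points of $P$ make
no positive contribution, so this chart gives a class of dimension at most
\[
\dim V+1-c'\lfloor(h-e_0)/2\rfloor .\qedhere
\]
\end{proof}

\subsection{Final result}

\begin{thm}\label{thm:final}
In the setting of \S\ref{ss:setting}, let all the entries of $(\dd,\m)$ tend to
infinity. Then $[M_{\dd,\m}]\LL^{-\langle\rho',\nn\rangle}$ converges in
$\widehat\MMM_k$ to
\[
\LL^{(1-g)n}\left(\frac{[\Pic^0(C)]\LL^{1-g}}{\LL-1}\right)^{r}
\prod_{v\in C}\left((1-\LL^{-1})^{r+|\face_v|}\,\LL^{\kappa_v}\,
\frac{[\Delta_v]}{\LL^{\,n-|\face_v|}}\right).
\]
The error has weight at most $K-\delta h$, for some constants $K$ and
$\delta>0$. The limit is effective. It is non-zero unless some $\Delta_v$ is
empty, in which case the moduli spaces are empty too.
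\end{thm}

\begin{proof}
By Proposition~\ref{prop:exact} and \eqref{eq:zd},
\[
[M_{\dd,\m}]\LL^{-\langle\rho',\nn\rangle}
=\LL^{(1-g)n+\kappa}\Bigl(z_\dd+\sum_\tau\mathfrak e_\tau(V\setminus\{0\})\Bigr).
\]
By the reduction to \eqref{eq:typical} and Lemmas~\ref{lem:A} and~\ref{lem:B},
the terms of the sum are negligible, uniformly in $\tau$. Hence so is the sum.
Proposition~\ref{prop:main} gives the limit, the rate and the non-vanishing. The
limit is effective because each term of the sequence is.
\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
Resolve the singularities of $\XXX$ without changing $X$, and pull back the
$\LLL_\alpha$. This changes $M_\nn$ only by a constructible bijection. Take
$S=\varnothing$ and $\UUU=\XXX$, so that (H1) and (H2) hold. Then $M_\nn$ is the
disjoint union of the spaces $M_{\dd,\varnothing}$ attached to the finitely many
choices of $(\beta_v)$, with $d_\alpha=n_\alpha-\sum_ve_\alpha^{\beta_v}$. There
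is at least one choice, given by the zero section. Adding the limits replaces
$\mathfrak c_v$, for $v\in\Sigma$, by its sum over $\beta_v$. As in
Proposition~\ref{prop:main}, the result is a unit times the class of a non-empty
variety, so it is non-zero.
\end{proof}

\begin{rem}\label{rem:H2}
Suppose that $S$ is empty and that (H2) fails. Then the formula of
Theorem~\ref{thm:final} need not hold. For instance, passing from
$\UUU=C\times\PP^1$ to $\UUU=C\times\mathbf A^1\times\PP^1$ multiplies the class
of the moduli space by $\LL$, whereas it multiplies the stated limit by
$\LL^{1-g}$.

The proof still gives convergence in this case. For $\xi\in V'$, the residue of
an admissible point at a place of $C_1$ is zero. Hence
$\sum_\tau\mathfrak e_\tau(V')$ is $\LL^{\dim V'}$ times the part of
\eqref{eq:zd} on which $\sum_{v\in\Sigma}\res_v\langle\xi,x_v\rangle=0$ for all
$\xi\in V'$. Lemma~\ref{lem:A} and the convergence argument of
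Proposition~\ref{prop:main} apply unchanged. In the limit, the factor
$\prod_{v\in\Sigma}Z_v(\mathbf 1)$ is replaced by $\LL^{\dim V'}$ times the
volume of the set of admissible $(x_v)_{v\in\Sigma}$ that satisfy these
equations.
\end{rem}

\end{document}
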